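\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\de}{{\rm d}}
\newcommand{\pa}{\partial}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\topic}[1]{\medskip\noindent\underline{#1}\par\smallskip}

\begin{document}
\begin{center}
{\Large\bf Gravitational waves from compact sources in bigravity\\[1mm] in the late universe}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve exactly the linearized equations of ghost-free bimetric gravity for a radiating mass quadrupole in de Sitter space. The solution contains all seven degrees of freedom, holds for every graviton mass above the Higuchi bound, and is generated by one hypergeometric function. We derive from it an elementary approximation to the tidal field at the detector, and prove an error bound that is uniform in the mass, including at the threshold for emitting massive gravitons. This gives a single formula for the gravitational-wave luminosity distance, which contains the known light-graviton and heavy-graviton results as limits. It also gives the vector and scalar polarizations, and the delay of the massive echo, which reaches the observer only from within a finite redshift. We then show that the constant amplitude suppression found previously for heavy gravitons cancels in the distance measured with a standard siren, and that the distance to GW170817 does not constrain mixing angles below $15^\circ$.
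\end{abstract}

\section{Introduction}

Gravitational waves that cross cosmological distances test both the propagation law and the field content of gravity. If the theory contains more than one spin-2 field, the amplitude, arrival time and polarization of the signal can all differ from those in general relativity (GR).

Ghost-free bimetric gravity \cite{HR} is the simplest theory of this kind. Around a de Sitter background it describes a massless graviton and a graviton of mass $m$, which couple to matter through a mixing angle $\theta$ \cite{HSS}. Their interference modulates the signal \cite{DNT,Max1}, and their different speeds can split it into a first arrival and an echo \cite{Max2}. The effect on the luminosity distance was computed at large wavenumber in Ref.~\cite{LISA}.

The most complete analysis in de Sitter space is that of Brizuela, de Cesare and Soler Oficial \cite{BCS}. They solved for the tensor Fourier modes, approximated them uniformly for $m^2>13H^2/4$, and obtained the luminosity distance in the two limits where $m$ is much smaller or much larger than the wavenumber. They also studied one-dimensional wave packets and derived a bound from GW170817. More recently, Cembranos, Cendal and Villarrubia-Rojo \cite{CCV} used a WKB transfer function to forecast detectability. Both works evolve plane tensor waves from prescribed initial data. They do not give the wave that a localized source produces in three dimensions, and they leave out the helicities $\pm1$ and $0$.

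In this work we obtain that wave in closed form, with all helicities and for all masses. We then prove a uniform high-frequency approximation to the tidal field. Its tensor part gives a luminosity distance that covers both limits of Ref.~\cite{BCS} and the whole range between them. Two observational conclusions of that paper have to be revised as a result.

Several ingredients are known. The GR version of the problem is treated in Refs.~\cite{ABK,DH,HSV}. Massive spin-2 propagators in (anti-)de Sitter space were constructed in Refs.~\cite{GS,Porrati,KMP}, and their reduction to scalar functions in embedding space appears in Ref.~\cite{GGT}. We derive a retarded form of this reduction suited to our purpose. The flat-space power radiated into a massive graviton is taken from Ref.~\cite{PMJ}. To our knowledge, the explicit quadrupole field, its uniform approximation and the distance formulas for general mass are new.

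Section~\ref{Sec:frame} recalls the linearized theory. Section~\ref{Sec:dS} presents the exact solution, its approximation and the resulting regimes. Section~\ref{Sec:siren} treats standard sirens, and Section~\ref{Sec:disc} discusses the scope of the results. The proofs are in Appendices~\ref{App:exact} and \ref{App:asym}. We set $c=\hbar=1$.

\section{Review of the bigravity framework}\label{Sec:frame}

Matter couples to the metric $g$, with Planck mass $M_g$, and we write $8\pi G=M_g^{-2}$. In the late-time de Sitter solution the second metric is a constant multiple of $g$. After this constant is scaled out, the perturbations of the two metrics obey \cite{HSS}
\be
\mathcal E\,\delta g+\tfrac12m^2\sin^2\theta\,\mathcal M(\delta g-\delta f)=8\pi G\,T~,\qquad
\mathcal E\,\delta f-\tfrac12m^2\cos^2\theta\,\mathcal M(\delta g-\delta f)=0~.
\ee
Here $\mathcal E$ is the linearization of $G_{ab}+3H^2g_{ab}$, $(\mathcal Mh)_{ab}=h_{ab}-g_{ab}h^c{}_c$, and $T_{ab}$ is conserved. The parameters $\theta$ and $m\equiv m_{\rm FP}$ are those of Ref.~\cite{BCS}. The combinations $\delta g-\delta f$ and $\cos^2\theta\,\delta g+\sin^2\theta\,\delta f$ decouple, so that
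\be\label{Eq:FP}
\delta g=\cos^2\theta\,h^{(0)}+\sin^2\theta\,h^{(m)}~,\qquad
\big(\mathcal E+\tfrac12m^2\mathcal M\big)h^{(m)}=8\pi G\,T~.
\ee
We take retarded solutions, so the source fixes how each graviton is excited. We define
\be
M^2=m^2-2H^2~,
\ee
which is positive above the Higuchi bound \cite{Higuchi}.

We use cosmic time $t$ and the physical position $r^i=e^{Ht}x^i$, with $r=|\mathbf r|$ and $\mathbf n=\mathbf r/r$. The background and its comoving orthonormal frame are
\be
\de s^2=-\de t^2+(\de\mathbf r-H\mathbf r\,\de t)^2~,\qquad e_0=\pa_t+Hr^i\pa_i~,\qquad e_i=\pa_i=\pa/\pa r^i~.
\ee
All indices $0,i,j,k,l$ on spacetime tensors refer to this frame. A comoving observer sees a source at the origin with redshift $z=Hr$, and receives light emitted at the time $u=t-H^{-1}\ln(1+z)$.

A small freely falling detector obeys $\ddot\ell_k=(H^2\delta_{kl}-E_{kl})\ell_l$, where $\boldsymbol\ell$ is the separation of its test masses. Linearizing $R_{0k0l}$ in terms of the lapse and the extrinsic curvature gives the tidal field of a perturbation $h$,
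\be\label{Eq:tidal}
E_{kl}=-(e_0+2H)\Big[\tfrac12e_0h_{kl}-\pa_{(k}h_{l)0}+\tfrac12H\delta_{kl}h_{00}\Big]-\tfrac12\pa_k\pa_lh_{00}~.
\ee
It is the perturbation of a tensor that vanishes on the background, and is therefore gauge invariant.

\section{Radiation from a compact source in a de Sitter background}\label{Sec:dS}

\subsection{Exact solution}

In this subsection and in the appendices we set $H=1$. De Sitter space is the hyperboloid $X_AX^A=X^+X^-+X^iX^i=1$, with
\be
X^+=e^t~,\qquad X^-=(1-r^2)e^{-t}~,\qquad X^i=r^i~.
\ee
To a tensor $T^{ab}$ we associate the scalars $T^{AB}=T^{ab}\nabla_aX^A\nabla_bX^B$. We denote by $\Gr$ the retarded inverse of the \emph{scalar} operator $-\Box+m^2$.

Let $T_{ab}$ be conserved, spatially compact and zero at early times, with trace $T$. Define
\be\label{Eq:defs}
\begin{gathered}
\chi_{ab}=\nabla_aX_A\nabla_bX_B\,\Gr T^{AB}~,\qquad \psi=\Gr T~,\\
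\sigma=X_AX_B\,\Gr T^{AB}~,\qquad \zeta=X_AX_B\,\Gr(X^AX^BT)-\psi~.
\end{gathered}
\ee
We show in Appendix~\ref{App:general} that, for any $m^2\neq2$, the retarded solution of \eqref{Eq:FP} outside the source is
\be\label{Eq:exact}
\frac{h^{(m)}_{ab}}{16\pi G}=\chi_{ab}+g_{ab}\left(\frac{\zeta}{M^2}-\frac\psi3\right)+\big(\nabla_a\nabla_b+g_{ab}\big)\frac{\psi+3\sigma}{3M^2}~.
\ee
For $m=0$ this is the GR solution in a particular gauge. The $\nabla_a\nabla_b$ term has the form of a diffeomorphism and drops out of $E_{kl}$.

We now take a point source with an arbitrary symmetric traceless mass quadrupole $Q_{ij}(t)$. With $\delta=\delta^3(\mathbf r)$, its conserved stress tensor is
\be\label{Eq:source}
T^{00}=\tfrac12Q_{ij}\pa_i\pa_j\delta~,\qquad T^{0i}=-\tfrac12(\dot Q-2Q)_{ij}\pa_j\delta~,\qquad T^{ij}=\tfrac12(\ddot Q-2\dot Q)_{ij}\,\delta~.
\ee
Introduce
\be
\varphi_{ij}=\Gr(Q_{ij}\delta)~,\qquad \varphi_0=r_ir_j\varphi_{ij}~,\qquad\varphi_1=r_i\pa_j\varphi_{ij}~,\qquad\varphi_2=\pa_i\pa_j\varphi_{ij}~,\qquad f=1-r^2~.
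\ee
All the quantities in \eqref{Eq:exact} are then local expressions in $\varphi_{ij}$ (Appendix~\ref{App:quad}):
\begin{subequations}\label{Eq:quad}
\begin{align}
2\chi_{kl}&=(\pa_t^2-2)\varphi_{kl}+2r_{(k}\pa_j\pa_t\varphi_{l)j}+r_kr_l\varphi_2~,\\
2\chi_{0k}&=\pa_j\pa_t\varphi_{kj}-2r_j\varphi_{kj}+r_k(\varphi_2-\varphi_1)~,\\
2\chi_{00}&=\varphi_2-(1+r^2)\varphi_1-(\pa_t+2)\varphi_0~,\\
2\psi&=2(\pa_t+1)\varphi_1-f\varphi_2~,\qquad 2\sigma=f\varphi_1-(\pa_t+2)\varphi_0~,\qquad 2\zeta=M^2\varphi_0~.
\end{align}
\end{subequations}

It remains to find $\varphi_{ij}$. By superposition it suffices to consider $Q_{ij}(t)=Q_{ij}e^{-i\omega t}$, where $\omega$ is the frequency \emph{at the source}. We write
\be\label{Eq:phi}
\varphi_{ij}=Q_{ij}\,\varphi~,\qquad \varphi=\frac{e^{-i\omega u}}{4\pi r}F(z)~.
\ee
The scalar wave equation becomes
\be\label{Eq:ODE}
(1-z^2)F''+2(i\omega-z)F'-M^2F=0~,\qquad F(0)=1~.
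\ee
For large ${\rm Im}\,\omega>0$ the retarded field is smooth at $z=1$, whereas the second solution of \eqref{Eq:ODE} diverges there as $(1-z)^{i\omega}$. This selects
\be\label{Eq:F}
F(z)=\frac{{}_2F_1\big(\tfrac12+i\mu,\tfrac12-i\mu;1-i\omega;\tfrac{1-z}2\big)}{{}_2F_1\big(\tfrac12+i\mu,\tfrac12-i\mu;1-i\omega;\tfrac12\big)}~,\qquad\mu^2=m^2-\tfrac94~,
\ee
which we continue to real $\omega>0$. For $m=0$ it reduces to $F=1+iz/\omega$. Equations \eqref{Eq:FP}, \eqref{Eq:exact}, \eqref{Eq:quad}, \eqref{Eq:phi} and \eqref{Eq:F} give the signal exactly, in the near zone as well as beyond the cosmological horizon of the source.

\subsection{Uniform approximation}

We restore $H$ and define, for $\omega>M$,
\be\label{Eq:kin}
p=\sqrt{\omega^2-M^2}~,\qquad q=\sqrt{p^2+M^2z^2}~,\qquad k=\frac{p^2}{q+\omega z}~,\qquad\Omega=\omega-zk~.
\ee
Here $p$ is the momentum of the massive graviton at emission, while $k$ and $\Omega$ are its momentum and frequency at the detector. They satisfy
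\be\label{Eq:ids}
(1-z^2)k=q-\omega z~,\qquad q=k+z\Omega~,\qquad \Omega^2-k^2=M^2~.
\ee
The amplitude and phase of the massive wave relative to the massless one are
\be\label{Eq:APhi}
A=\left(1+\frac{M^2z^2}{p^2}\right)^{-1/4},\qquad
H\Phi=\int_0^z\frac{M^2\,\de z'}{\omega+q(z')}=M\,{\rm arsinh}\frac{Mz}p-\omega\ln\frac{q+\omega z}{p(1+z)}~.
\ee
For $\omega\leq M$ we set $A=0$.

Let $P_{kl}=\delta_{kl}-n_kn_l$, $Q_{nn}=Q_{ij}n_in_j$ and $Q^{tt}=PQP+\frac12Q_{nn}P$. We define the strains
\begin{subequations}\label{Eq:strain}
\begin{align}
\mathsf h^{(0)}_{kl}&=-\frac{2G\omega^2}{r}\,e^{-i\omega u}\,Q^{tt}_{kl}~,\\
\mathsf h^{(m)}_{kl}&=-\frac{2G\omega^2}{r}\,A\,e^{-i\omega u-i\Phi}\left[Q^{tt}_{kl}+\frac{2M^2}{\omega\Omega}\,n_{(k}(PQn)_{l)}-\frac b6\,Q_{nn}\Big(P_{kl}-\frac{2M^2}{\Omega^2}n_kn_l\Big)\right],
\end{align}
\end{subequations}
where
\be
b=\frac{m^2}{m^2-2H^2}+\frac{2M^2}{\omega^2}~.
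\ee

Our second result, proved in Appendix~\ref{App:asym}, is the following. \emph{Fix $0<z_1<z_2$ and $\epsilon>0$. There is a constant $C$, depending only on these three numbers, such that for all $z\in[z_1,z_2]$, all $\omega\geq CH$ and all masses with $M^2\geq\epsilon H^2$,}
\be\label{Eq:bound}
\Big|E^{(m)}_{kl}-\tfrac12\Omega^2\,\mathsf h^{(m)}_{kl}\Big|\leq C\,\frac{G\omega^4|Q|}{r}\times
\begin{cases}H/\omega&\text{if }|M/\omega-1|\geq\epsilon~,\\ (H/\omega)^{1/4}&\text{otherwise}~.\end{cases}
\ee
\emph{For $M\geq(1+\epsilon)\omega$ the field is exponentially small in $M/H$. The massless field obeys the first bound with $\mathsf h^{(0)}$ and $\Omega=\omega/(1+z)$.}

The error does not grow with the accumulated phase $\Phi$, which can be as large as $\omega/H$. In the band of ground-based detectors $H/\omega\sim10^{-20}$.

\subsection{Regimes of physical interest}

\topic{Gravitational-wave luminosity distance}

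Following Refs.~\cite{LISA,BCS}, we define $d_L^{\rm gw}$ by comparing the amplitude of the tensor strain with that in GR, for the same $G$ and the same source. Equations \eqref{Eq:FP} and \eqref{Eq:strain} give
\be\label{Eq:dL}
\frac{d_L^{\rm em}}{d_L^{\rm gw}}=\Big|\cos^2\theta+A\,e^{-i\Phi}\sin^2\theta\Big|~,
\ee
with the additive error of \eqref{Eq:bound}, \emph{for all masses}. Since $0\leq A\leq1$, the right-hand side lies between $|\cos^2\theta-A\sin^2\theta|$ and $1$. There are three regimes.

\begin{enumerate}
\item For $M^4\ll H\omega^3$ we have $A\simeq1$ and $\Phi\simeq M^2z/(2H\omega)$. In terms of the observed frequency $k_0=\omega/(1+z)$,
\be\label{Eq:light}
\left(\frac{d_L^{\rm em}}{d_L^{\rm gw}}\right)^2=1-\sin^22\theta\,\sin^2\frac\Phi2~,\qquad\Phi=\frac{M^2z}{2Hk_0(1+z)}~.
\ee
This is the formula of Refs.~\cite{LISA,BCS}. Their phase differs from ours by ${\cal O}(H/k_0)$, which is within the error.

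\item For larger masses with $M<\omega$, the full phase \eqref{Eq:APhi} is needed. Once $Mz\gtrsim p$, the massive wave also falls off faster than $1/r$, with $A\simeq(p/Mz)^{1/2}$ at large $z$. The two components have different frequencies at the detector, and \eqref{Eq:dL} is the envelope of their beats. The factor $A$ differs from that of Ref.~\cite{CCV}, which refers to a plane wave of fixed comoving wavenumber.

\item For $M>\omega$ the massive graviton is not emitted, and $d_L^{\rm gw}/d_L^{\rm em}=1/\cos^2\theta$, as in the nonpropagating regime of Ref.~\cite{BCS}.
\end{enumerate}

The boundary between the last two regimes is set by the frequency at the source. A massive wave can arrive with $k\ll m$ and still have a sizeable amplitude.

\topic{Additional polarizations}

The second and third terms of $\mathsf h^{(m)}$ are the helicity-$1$ and helicity-$0$ waves. They have no massless partner with which to interfere. For $M\ll\omega$ the vector and longitudinal parts are suppressed by $M^2/\omega^2$, but the breathing part, proportional to $P_{kl}$, is not. For a circular binary seen at inclination $\iota$, its amplitude relative to the plus polarization in GR is
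\be
\frac{|\mathsf h_{\rm b}|}{|\mathsf h_+^{\rm GR}|}=\frac{A\,b\sin^2\theta}{3}\,\frac{\sin^2\iota}{1+\cos^2\iota}~.
\ee
In the linear theory a light graviton therefore leaves a trace of order $\sin^2\theta$ even when $\Phi\ll1$ and the tensor signal is that of GR. The effect grows as $m^2/(m^2-2H^2)$ towards the Higuchi bound. This is the same factor that controls the van Dam--Veltman--Zakharov discontinuity in curved space \cite{Porrati,KMP}.

\topic{Propagation of wave packets}

The massive wave has phase $-\omega t+H^{-1}\int_0^zk\,\de z'$. By \eqref{Eq:ids}, $\pa_\omega k=\Omega/q=\pa_z\ln(q+\omega z)$. A narrow packet emitted at time $t_e$ is thus centred on
\be\label{Eq:centre}
e^{H(t-t_e)}=\frac{q+\omega z}{p}~.
\ee
Suppose that the massless part of the burst reaches a comoving observer with redshift $z_0$. After a further time $\Delta t$, the observer has $z=z_0e^{H\Delta t}$ and $e^{H(t-t_e)}=(1+z_0)z/z_0$. Inserting these in \eqref{Eq:centre}, isolating $q$ and squaring, we find the delay of the echo,
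\be\label{Eq:delay}
\Delta t=-\frac1{2H}\ln\left[1-2z_0(1+z_0)\Big(\frac\omega p-1\Big)\right].
\ee
The echo arrives only if the argument of the logarithm is positive, that is, if
\be\label{Eq:horizon}
\frac\omega M>1+\frac{2z_0^2}{1+2z_0}~.
\ee
Otherwise the expansion brings the packet to rest in comoving coordinates before it gets to the observer.

For small masses, \eqref{Eq:delay} gives $\Delta t\simeq M^2z_0/[2Hk_0^2(1+z_0)]$, in agreement with the standard massive-graviton delay \cite{Will}. The estimate $m^2L/(2k_0^2)$ of Ref.~\cite{BCS} is the low-redshift limit. At fixed observed frequency the delay saturates at $M^2/(2Hk_0^2)$, so a large redshift alone does not ensure that the two components are resolved.

\section{Is the amplitude suppression observable?}\label{Sec:siren}

The distance \eqref{Eq:dL} compares two theories at fixed $G$ and $Q_{ij}$. An observer knows neither quantity independently, and calibrates the source through its chirp rate \cite{Schutz}. We now compute the distance obtained in this way. We use the usual leading-order model of an adiabatic circular inspiral and assume $m\gg H$. The accuracy of this model is not covered by \eqref{Eq:bound}.

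\subsection{Distance inferred from a standard siren}

Let the binary have reduced mass $\mu_{\rm b}$, separation $s$ and orbital frequency $\omega/2$. It radiates the power
\be
\tfrac1{10}\,G\mu_{\rm b}^2s^4\omega^6\,\big(\cos^2\theta+W\sin^2\theta\big)~,
\ee
where $W=0$ for $\omega<m$. For $\omega>m$, Eq.~(2.34) of Ref.~\cite{PMJ} at zero eccentricity gives
\be\label{Eq:W}
W=\sqrt{1-x}\,\Big[1+x+\tfrac1{18}(1+2x)^2\Big]~,\qquad x=m^2/\omega^2~.
\ee
This is consistent with \eqref{Eq:strain}. Relative to waves of unit norm, the helicities $\pm2$, $\pm1$ and $0$ there have amplitudes $1$, $\sqrt x$ and $b/3$. Half the sum of the five squares is the bracket in \eqref{Eq:W}.

For $ms\ll1$ and for $ms\gg1$ the binding potential is proportional to $1/s$. Whatever its coefficient, the orbital energy is then $-\mu_{\rm b}s^2\omega^2/8$ and scales as $\omega^{2/3}$. Energy balance gives
\be
\dot\omega=\tfrac65\,G\mu_{\rm b}s^2\omega^5\,\big(\cos^2\theta+W\sin^2\theta\big)~.
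\ee
The strain is proportional to the same combination $G\mu_{\rm b}s^2$. An observer who eliminates it using the GR relations therefore infers
\be\label{Eq:siren}
\frac{d_L^{\rm siren}}{d_L^{\rm em}}=\frac{\cos^2\theta+W\sin^2\theta}{\big|\cos^2\theta+Ae^{-i\Phi}\sin^2\theta\big|}~.
\ee
This holds while the two components overlap coherently, $\dot\omega\,\Delta t^2\ll1$. If only the first arrival is used, $A$ is to be dropped, and the ratio is $1+W\tan^2\theta$.

For a light, resolved graviton this is $1+\frac{19}{18}\tan^2\theta$, close to the value $1/\cos^2\theta$ of Refs.~\cite{Max2,BCS}. For a heavy graviton the outcome is different:
\be
d_L^{\rm siren}=d_L^{\rm em}\qquad\text{for }m>\omega\text{ and every }\theta~.
\ee
The factor $\cos^2\theta$ reduces the strain and the energy loss equally, and it cancels. It was identified in Ref.~\cite{BCS} as the observable effect of the nonpropagating regime, but a standard siren cannot measure it. This agrees with the fact that at very large mass the theory reduces to GR with Newton constant $G\cos^2\theta$ \cite{Babichev}.

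\subsection{The constraint from GW170817}

Reference~\cite{BCS} uses $d_L^{\rm gw}=43.8^{+2.9}_{-6.9}\,$Mpc and $d_L^{\rm em}=40.7\pm1.4\pm1.9\,$Mpc, and we adopt the same values and the same definition of distance. Adding the errors in quadrature gives $d_L^{\rm gw}/d_L^{\rm em}\lesssim1.17$ at one standard deviation. In the unresolved regime, \eqref{Eq:light} turns this into
\be\label{Eq:GW170817}
\sin2\theta\,\big|\sin(\Phi/2)\big|\lesssim0.52~.
\ee
The bound on $m^2\sin2\theta$ in Ref.~\cite{BCS} comes from expanding in $\Phi$, and is applied there down to arbitrarily small angles. For small angles, however, its boundary lies at $\Phi\gg1$, where the expansion fails. For $\theta\leq15^\circ$, Eq.~\eqref{Eq:dL} gives
\be
\frac{d_L^{\rm gw}}{d_L^{\rm em}}\leq\frac1{\cos2\theta}<1.16
\ee
for every mass and frequency. This measurement therefore excludes no point with $\theta\leq15^\circ$. Constraints from waveform distortions and from the absence of echoes \cite{Max1,Max2} are independent and are not affected.

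\section{Discussion}\label{Sec:disc}

We have obtained the exact field of a radiating quadrupole in linearized bigravity on de Sitter space, Eqs.~\eqref{Eq:exact}--\eqref{Eq:F}, and the elementary approximation \eqref{Eq:strain} with the uniform error bound \eqref{Eq:bound}. These results extend Ref.~\cite{BCS} from plane tensor waves to the full three-dimensional signal. They also replace its two limiting luminosity distances by the single formula \eqref{Eq:dL}, which includes the interval $2<m^2/H^2\leq13/4$ omitted there.

The results carry over to theories with more metrics, an extension proposed in Ref.~\cite{BCS}. Suppose that the quadratic action on a proportional de Sitter background splits into one massless field and Fierz--Pauli fields above the Higuchi bound \cite{BSM,Flinckman}. Then $\delta g=\sum_nw_nh^{(m_n)}$, where the $w_n\geq0$ are the squared overlaps of the physical metric with the mass eigenstates and $\sum_nw_n=1$. Each term is given by \eqref{Eq:exact}, and $d_L^{\rm em}/d_L^{\rm gw}=|\sum_nw_nA_ne^{-i\Phi_n}|$, with $A=1$ and $\Phi=0$ for the massless field. The constant in the error bound does not depend on the number of fields.

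Two assumptions limit the scope. First, the background is exactly de Sitter. In the presence of matter the two light cones differ, which changes the mixing \cite{DNT}. Second, the theory is linearized. For light gravitons a real binary lies inside its Vainshtein radius, and screening may change the strength with which each mode is emitted, especially helicity $0$. References~\cite{DNT} and \cite{Max2} make different assumptions on this point, and we do not settle it. The amplitudes in \eqref{Eq:strain} are the unscreened predictions against which a nonlinear calculation should be compared. The phase $\Phi$, the falloff $A$ and the delay \eqref{Eq:delay} concern only the propagation outside the source.

\appendix

\section{Derivation of the exact solution}\label{App:exact}

\subsection{General conserved source}\label{App:general}

Write $\kappa=8\pi G$ and $w=-2\kappa T/(3M^2)$. The linearized Ricci tensor is
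\be
\delta(R_{ab}-3g_{ab})=-\tfrac12\big[(\Box-2)h_{ab}+(2g_{ab}+\nabla_a\nabla_b)h^c{}_c-2\nabla_{(a}\nabla^ch_{b)c}\big]~.
\ee
For $m\neq0$, the divergence and the trace of \eqref{Eq:FP} give
\be\label{Eq:constraints}
\nabla^ah_{ab}=\nabla_bw~,\qquad h^c{}_c=w~.
\ee
Given these constraints, \eqref{Eq:FP} is equivalent to
\be\label{Eq:wave}
(-\Box+2+m^2)h_{ab}=2\kappa T_{ab}-\nabla_a\nabla_bw+(m^2-1)g_{ab}w~.
\ee
Conversely, let $h$ be the retarded solution of \eqref{Eq:wave}. The trace gives $(-\Box+2+m^2)(h^c{}_c-w)=0$, so $h^c{}_c=w$. Using $\nabla^a\Box h_{ab}=(\Box+5)\nabla^ah_{ab}-2\nabla_bh^c{}_c$, the divergence gives $(-\Box-3+m^2)(\nabla^ah_{ab}-\nabla_bw)=0$. Hence \eqref{Eq:constraints} holds and $h$ solves \eqref{Eq:FP}. This argument applies also for $m=0$.

The embedding functions satisfy
\be
\nabla_a\nabla_bX^A=-g_{ab}X^A~,\qquad \Pi^{AB}\equiv\nabla_aX^A\nabla^aX^B=\eta^{AB}-X^AX^B~.
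\ee
With $\nabla^A=\nabla^aX^A\nabla_a$, the product rule and \eqref{Eq:constraints} give
\be
\Box(h^{AB})=(\Box h)^{AB}-2h^{AB}-4X^{(A}\nabla^{B)}w+2X^AX^Bw~.
\ee
Equation \eqref{Eq:wave} thus becomes the set of scalar equations $(-\Box+m^2)h^{AB}=2\kappa T^{AB}+N^{AB}w$, where
\be
N^{AB}w=-(\nabla\nabla w)^{AB}+4X^{(A}\nabla^{B)}w+\big[(m^2-1)\Pi^{AB}-2X^AX^B\big]w~.
\ee
The formal adjoint of $w\mapsto(\nabla\nabla w)^{AB}$ is $(\nabla\nabla\,\cdot\,)^{AB}-10X^{(A}\nabla^{B)}+20X^AX^B-5\Pi^{AB}$. That of $X^{(A}\nabla^{B)}$ is $-X^{(A}\nabla^{B)}-\Pi^{AB}+4X^AX^B$. Therefore
\be\label{Eq:adjoint}
N^{\dagger AB}=-(\nabla\nabla\,\cdot\,)^{AB}+6X^{(A}\nabla^{B)}-6X^AX^B+m^2\Pi^{AB}~.
\ee

For distinct points, the kernel of $\Gr$ is $\Theta(t-t')\Gamma(Z)$ with $Z=X_AX'^A$ \cite{BHP,YG}. The distribution $\Gamma$ is supported in $Z\geq1$ and obeys
\be\label{Eq:Gamma}
(1-Z^2)\Gamma''-4Z\Gamma'=m^2\Gamma~.
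\ee
Distinct points with $t=t'$ have $Z<1$, so derivatives of $\Theta$ do not contribute when the field point is outside the source. The integration region is compact, and we may integrate by parts.

We apply \eqref{Eq:adjoint} to $\Gamma$ at the primed point, using $\nabla'^AZ=X^A-ZX'^A$ and $\nabla'_a\nabla'_bZ=-Zg'_{ab}$. We then contract with $\nabla_aX_A\nabla_bX_B$, which sends $X^A$ to $0$, $X'^A$ to $\nabla_aZ$, and $\eta^{AB}$ to $g_{ab}$. The kernel that multiplies $w$ in $h_{ab}$ is
\be
K_{ab}=(Z\Gamma'+m^2\Gamma)g_{ab}-\big[Z^2\Gamma''+7Z\Gamma'+(6+m^2)\Gamma\big]\nabla_aZ\nabla_bZ~.
\ee
Let $I$ be the primitive of $\Gamma$ supported in $Z\geq1$. By \eqref{Eq:Gamma}, the square bracket equals $(\Gamma+3ZI)''$. For any $B(Z)$ we have $B''\nabla_aZ\nabla_bZ=\nabla_a\nabla_bB+ZB'g_{ab}$, and so
\be\label{Eq:K}
K_{ab}=\big[(m^2-3Z^2)\Gamma-3ZI\big]g_{ab}-\nabla_a\nabla_b(\Gamma+3ZI)~.
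\ee
Finally, $\Gamma\,\nabla'_aZ\nabla'_bZ=\nabla'_a(I\nabla'_bZ)+ZIg'_{ab}$, and the first term integrates to zero against a conserved tensor. The definitions \eqref{Eq:defs} then read
\be
\psi=\int\Gamma\,T~,\qquad\sigma=\int ZI\,T~,\qquad\zeta=\int(Z^2-1)\Gamma\,T~,
\ee
with integrals over $t'<t$. Inserting \eqref{Eq:K} in $h_{ab}=2\kappa\chi_{ab}+\int K_{ab}w$ gives \eqref{Eq:exact}. The argument also covers sources supported on a timelike worldline, since such a line crosses the light cone transversally.

\subsection{Point quadrupole}\label{App:quad}

The conservation equations are
\be
(e_0+3)T^{00}+T^{ii}+\pa_iT^{0i}=0~,\qquad (e_0+4)T^{0i}+\pa_jT^{ij}=0~.
\ee
They hold for \eqref{Eq:source}, because $r^i\pa_i$ acts as $-(3+n)$ on an $n$-th derivative of $\delta$.

Consider the Killing vectors
\be
L_i^+=e^t\pa_i~,\qquad L_i^-=e^{-t}\big(f\pa_i-2r_i\pa_t\big)~,
\ee
and let $S_{ij}=Q_{ij}(t)\delta$. Tracelessness gives $r^2T^{00}=r_iT^{0i}=0$. We also have $r_iT^{00}=-\pa_jS_{ij}$ and $r_ir_jT^{00}=S_{ij}$. The embedding components of \eqref{Eq:source} are therefore
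\be\label{Eq:TAB}
\begin{gathered}
T^{\pm\pm}=\tfrac12L_i^\pm L_j^\pm S_{ij}~,\qquad T^{+-}=T=-\tfrac12L_i^+L_j^-S_{ij}~,\\
T^{\pm i}=\mp\tfrac12L_j^\pm\pa_tS_{ij}~,\qquad T^{AB}\big|_{A=i,B=j}=\tfrac12(\pa_t^2-2)S_{ij}~.
\end{gathered}
\ee
In the same way, the $\pm\pm$, $+-$, $\pm i$ and $ij$ components of $X^AX^BT$ are $-T^{\pm\pm}$, $T$, $L_j^\pm S_{ij}$ and $-S_{ij}$.

The operators $L_i^\pm$ and $\pa_t$ generate isometries, so they commute with $\Gr$. Applying $\Gr$ to these components simply replaces $S_{ij}$ by $\varphi_{ij}$. Direct differentiation gives
\be\label{Eq:LL}
\begin{gathered}
L_i^+L_j^+\varphi_{ij}=e^{2t}\varphi_2~,\qquad L_i^+L_j^-\varphi_{ij}=f\varphi_2-2(\pa_t+1)\varphi_1=-2\psi~,\\
e^{2t}L_i^-L_j^-\varphi_{ij}=-2f\psi-2(\pa_t-1)(f\varphi_1-2\pa_t\varphi_0)~.
\end{gathered}
\ee
The covectors needed in \eqref{Eq:defs}, listed in the order $(+,-,i)$, are
\be
X_A=\big(\tfrac12fe^{-t},\tfrac12e^t,r_i\big)~,\quad e_0X_A=\big(-\tfrac12(1+r^2)e^{-t},\tfrac12e^t,r_i\big)~,\quad e_kX_A=\big(-r_ke^{-t},0,\delta_{ki}\big)~.
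\ee
Contracting them with \eqref{Eq:TAB} and using \eqref{Eq:LL} gives the components of $\chi_{ab}$ in \eqref{Eq:quad}. Then $\sigma=\psi-\chi^c{}_c$ gives $\sigma$. For $\zeta$ the contraction gives
\be\label{Eq:zeta}
\zeta=-r^2\psi+\tfrac32f\varphi_1-\tfrac12(\pa_t^2+3\pa_t+2)\varphi_0~.
\ee
Each component $\varphi_{ij}$ is spherically symmetric, and for $r>0$ it is annihilated by
\be
\Box-m^2=f\pa_r^2+\Big(\frac2r-4r-2r\pa_t\Big)\pa_r-(\pa_t^2+3\pa_t+m^2)~.
\ee
Since $\varphi_1=n_in_j\,r\pa_r\varphi_{ij}$ and $\varphi_2=n_in_j(\pa_r^2-r^{-1}\pa_r)\varphi_{ij}$, this implies $2r^2\psi=3f\varphi_1-(\pa_t^2+3\pa_t+m^2)\varphi_0$. Substitution in \eqref{Eq:zeta} gives $\zeta=\frac12M^2\varphi_0$.

\section{Proof of the uniform error bound}\label{App:asym}

We may assume $z_1<1<z_2$, and we may decrease $\epsilon$. Constants $C$ and $\nu>0$ depend only on $z_1$, $z_2$ and $\epsilon$. We take $M^2>0$, and write $f=1-z^2$ and $q^2=\omega^2-M^2f$ also when $p^2\leq0$. With $\pa_*=f\pa_z=\pa/\pa r_*$, the function $Y=e^{i\omega r_*}F$ satisfies
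\be\label{Eq:Schr}
\pa_*^2Y+q^2Y=0
\ee
on each side of $z=1$.

\subsection{Modulus of $F$}

By \eqref{Eq:Schr}, the function $y=|F|^2$ obeys $\pa_*^3y+4q^2\pa_*y+2(\pa_*q^2)y=0$. It is analytic at $z=1$, so it is a power series in $f$ there. Using $\pa_*f^n=-2nzf^n$ and $\pa_*^2f^n=4n^2f^n-(4n^2+2n)f^{n+1}$, we find
\be\label{Eq:series}
|F(z)|^2=\frac{\sum_nc_nf^n}{\sum_nc_n}~,\qquad c_0=1~,\qquad\frac{c_{n+1}}{c_n}=\frac{n+\frac12}{n+1}\cdot\frac{n(n+1)+M^2}{(n+1)^2+\omega^2}~.
\ee
This is a case of a classical product formula for hypergeometric functions \cite{Bailey}. The coefficients are positive and decay as $n^{-3/2}$, so \eqref{Eq:series} holds on all of $[0,1]$. In particular, the denominator of \eqref{Eq:F} does not vanish, and $|F(1)|^2=1/\sum_nc_n$ \emph{decreases with $M$} at fixed $\omega$.

For $z>1$, $q$ increases with $z$, and \eqref{Eq:Schr} shows that $|Y|^2+|\pa_*Y|^2/q^2$ decreases. Its limit at $z=1$ is $2|F(1)|^2$, so
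\be\label{Eq:beyond}
|F(z)|^2\leq2|F(1)|^2\qquad(z\geq1)~.
\ee

\subsection{Liouville--Green approximation and its derivatives}

We adapt Olver's method \cite{Olver} so that it applies across $z=1$. On an interval $J\ni1$ where $q>0$, define $\Rm$ by
\be\label{Eq:LG}
F(z)=F(1)\sqrt{\frac\omega q}\,\exp\left(-i\int_1^z\frac{M^2\,\de z'}{\omega+q}\right)\Rm(z)~.
\ee
Then $\Rm$ is smooth, $\Rm(1)=1$, and \eqref{Eq:Schr} becomes
\be\label{Eq:R}
\Big(\frac{f\Rm'}q\Big)'+2i\Rm'+\varrho\,\Rm=0~,\qquad
\varrho=q^{-1/2}\big(f(q^{-1/2})'\big)'=-\frac{M^2}{2q^3}\Big[1-3z^2-\frac52f\frac{M^2z^2}{q^2}\Big]~.
\ee
The function $\Lambda=f\Rm'/q$ vanishes at $z=1$ and obeys $\Lambda'+2iq\Lambda/f=-\varrho\Rm$. The integrating factor has unit modulus, so $|\Lambda|\leq\big|\int_1^z|\varrho\Rm|\big|$. Integrating \eqref{Eq:R} gives $\Lambda+2i(\Rm-1)=-\int_1^z\varrho\Rm$. Hence $|\Rm-1|\leq\big|\int_1^z|\varrho\Rm|\big|$, and Gronwall's inequality yields
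\be\label{Eq:Gronwall}
|\Rm(z)-1|\leq e^{V(z)}-1~,\qquad V(z)=\Big|\int_1^z|\varrho|\,\de z'\Big|~.
\ee

Now suppose that $M\leq2\omega$ and that $q\geq\nu\omega$ on $J\subset[0,z_2]$. Then $q/\omega$ and $q\varrho$ are bounded together with their derivatives, and $\Rm=1+{\cal O}(1/\omega)$. Multiply \eqref{Eq:R} by $q$ and differentiate $n-1$ times:
\be
f\Rm^{(n+1)}+\Big(2iq-2nz-\frac{fq'}q\Big)\Rm^{(n)}=g_n~,\qquad |g_n|\leq C\Big(|\Rm|+\omega\sum_{j=1}^{n-1}|\Rm^{(j)}|\Big)~.
\ee
The integrating factor has modulus $|f|^n/q$. Integrating from $z=1$,
\be\label{Eq:deriv}
|\Rm^{(n)}(z)|\leq\frac{q}{|f|^n}\left|\int_1^z\frac{|f|^{n-1}}{q}\,|g_n|\,\de z'\right|\leq C\sup_J|g_n|~.
\ee
By induction, $|\Rm^{(n)}|\leq C\omega^{n-1}$ for $1\leq n\leq4$.

Let $\hat\varphi$ be the function \eqref{Eq:phi}, with $F$ given by \eqref{Eq:LG} and $\Rm$ replaced by $1$. The radial derivative of its phase is $\omega/(1+z)-M^2/(\omega+q)=k$. For $z\in J$ with $z\geq z_1$, and for $j+|\alpha|\leq4$, we have thus shown that
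\be\label{Eq:symbol}
\pa_t^j\pa^\alpha\varphi=\Big[(-i\omega)^j(ik\mathbf n)^\alpha+{\cal O}\big(\omega^{j+|\alpha|-1}\big)\Big]\hat\varphi~.
\ee
For the massless field, $F=1+iz/\omega$ gives \eqref{Eq:symbol} directly, with $k=\omega/(1+z)$.

\subsection{Tidal field}

Drop the $\nabla_a\nabla_b$ term of \eqref{Eq:exact}. By \eqref{Eq:tidal} and \eqref{Eq:quad}, $E_{kl}$ is then a differential operator of order four acting on $\varphi$. Its coefficients are polynomials in $\mathbf r$ and $1/M^2$, and so are bounded. By \eqref{Eq:symbol}, only the terms of order four contribute, up to an error ${\cal O}(G\omega^3|Q||\hat\varphi|)$.

The second-order part of the metric perturbation is $2\kappa(\chi_{ab}-\gamma\psi g_{ab})$, where $\gamma=\frac13(1-M^{-2})$. Using \eqref{Eq:ids}, the leading terms of \eqref{Eq:quad} are
\be
\chi_{ab}\simeq-\tfrac12v_{ai}v_{bj}Q_{ij}\hat\varphi~,\qquad\psi\simeq\tfrac12p^2Q_{nn}\hat\varphi~,\qquad v_{0i}=-kn_i~,\quad v_{ki}=\omega P_{ki}+\Omega n_kn_i~.
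\ee
Since $e_0\to-i\Omega$, the leading part of \eqref{Eq:tidal} is $E_{kl}\simeq\frac12\lambda_k^a\lambda_l^bh_{ab}$, with $\lambda_k=\Omega e_k+kn_ke_0$. We have
\be
\lambda_k^av_{ai}=\Omega\omega P_{ki}+M^2n_kn_i\equiv U_{ki}~,\qquad g_{ab}\lambda_k^a\lambda_l^b=\Omega^2P_{kl}+M^2n_kn_l~,
\ee
and therefore
\be\label{Eq:Elead}
E_{kl}=-\frac\kappa2\,\hat\varphi\,\Big[(UQU)_{kl}+\gamma p^2Q_{nn}\big(\Omega^2P_{kl}+M^2n_kn_l\big)+{\cal O}(\omega^3|Q|)\Big]~.
\ee
Now insert $PQP=Q^{tt}-\frac12Q_{nn}P$ and
\be
\gamma\frac{p^2}{\omega^2}-\frac12=-\frac b6+\frac1{3\omega^2}~,\qquad
\frac{M^2+\gamma p^2}{\omega^2}=\frac b3-\frac1{M^2}+\frac1{3\omega^2}~.
\ee
The bracket in \eqref{Eq:Elead} becomes $\omega^2\Omega^2$ times the bracket in $\mathsf h^{(m)}$, up to terms ${\cal O}(\omega^2|Q|)$, which are within the error.

For the massless field, $\gamma=\frac12$. Moreover $\Omega=k$, so $M^2$ is replaced by $0$ and $p$ by $\omega$ in \eqref{Eq:Elead}. The non-tensor terms cancel, and we obtain $\mathsf h^{(0)}$.

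\subsection{Uniformity in the mass}

It remains to determine $F(1)$ in \eqref{Eq:LG}, and to treat large masses. Let $F_0=\sqrt{p/\omega}\;e^{-i\Phi(1)}$ for $\omega>M$, and $F_0=0$ otherwise. Replacing $F(1)$ by $F_0$ in \eqref{Eq:Elead} gives exactly the factor $Ae^{-i\Phi}$ of \eqref{Eq:strain}. For $\omega>M$, the condition $F(0)=1$ gives $F(1)=F_0/\Rm(0)$.

\emph{Case $M\leq(1-\epsilon)\omega$.} Here $q\geq p\geq\nu\omega$ on $J=[0,z_2]$. Hence $\Rm(0)=1+{\cal O}(1/\omega)$, and \eqref{Eq:Elead} gives the first bound in \eqref{Eq:bound}.

\emph{Case $|M/\omega-1|<\epsilon$.} Choose $\epsilon$ so small that $q^2\geq z_1^2\omega^2/2$ on $J=[z_1,z_2]$. Then \eqref{Eq:Elead} holds on $J$, and it suffices to show that $|F(1)-F_0|\leq C\omega^{-1/4}$.

For $p^2>0$ we have $M^2z^2<q^2$, and \eqref{Eq:R} gives $|\varrho|\leq\frac34M^2q^{-3}+\frac32q^{-1}$. Since $\int_0^\infty q^{-3}\de z=1/(Mp^2)$,
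\be
V(0)\leq\frac{3M}{4p^2}+\frac{3}{2p}\leq\frac{9\omega}{4p^2}~.
\ee
If $p^2\geq9\omega$, then $V(0)\leq\frac14$, and \eqref{Eq:Gronwall} gives
\be
|F(1)-F_0|\leq C\sqrt{\frac p\omega}\,\frac{\omega}{p^2}\leq C\omega^{-1/4}~.
\ee
In particular, $|F(1)|\leq C\omega^{-1/4}$ at $p^2=9\omega$. Because $|F(1)|$ decreases with $M$, the same bound holds for all $p^2<9\omega$. In that range $|F_0|\leq C\omega^{-1/4}$ as well. This proves the second bound in \eqref{Eq:bound}.

\emph{Case $M\geq(1+\epsilon)\omega$.} Let $N=\lfloor M\rfloor$. For large $M$ and $n<N$, the second factor of $c_{n+1}/c_n$ in \eqref{Eq:series} is at least $e^\nu$. The product of the first factors over $0\leq n<N$ is at least $1/(2\sqrt N)$, and each is less than one. Hence $c_n/c_N\leq2\sqrt N\,e^{-\nu N/2}$ for $n\leq N/2$. Splitting the sum at $N/2$, we obtain for $z_1\leq z\leq1$
\be
|F(z)|^2\leq(N+2)\sqrt N\,e^{-\nu N/2}+(1-z_1^2)^{N/2}~.
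\ee
By \eqref{Eq:beyond}, $F$ is exponentially small in $M$ on all of $[z_1,z_2]$. Differentiating \eqref{Eq:ODE} gives
\be
fF^{(n+1)}+2(i\omega-nz)F^{(n)}=\big(M^2+n(n-1)\big)F^{(n-1)}~.
\ee
The argument of \eqref{Eq:deriv} then yields $\sup|F^{(n)}|\leq CM^2\sup|F^{(n-1)}|$ on $[z_1,z_2]$. The four derivatives in $E_{kl}$ cost only powers of $M$, so the tidal field is exponentially small. This completes the proof of \eqref{Eq:bound}.

\end{document}
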